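# Covering Tours with Turn Costs Are Hard to Approximate, Even without Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of milling an integral orthogonal polygon by an axis-parallel tour with as few turns as possible. Arkin, Bender, Demaine, Fekete, Mitchell, and Sethia proved it NP-complete for polygons with holes. They asked whether it has a polynomial-time approximation scheme, and whether it can be solved exactly in simple polygons. Unless P = NP, both answers are negative. We prove that the problem is NP-hard to approximate within some constant factor larger than 1, even in monotone polygons, and even if an optimal cycle cover is given. The proof rests on an order that coverage imposes on the turns inside a large room, and on a version of the PCP theorem whose constraints follow a constant number of increasing maps.

## 1. Introduction

A cutter that clears a pocket, or a robot that sweeps a floor, has to slow down whenever it changes direction. This leads to the *minimum-turn milling problem*. We are given a region made of unit squares, and we seek a closed axis-parallel tour of a unit-square cutter that stays in the region, covers it, and turns as rarely as possible.

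The algorithmic study of this problem was begun by Arkin et al. [2]. They proved NP-completeness for polygons with holes and gave a 3.75-approximation. For the objective "length plus $C$ times the number of turns" they gave an approximation scheme that takes time $2^{O(h)}N^{O(C)}$ for $h$ holes and $N$ pixels. Two central questions were left open. Is there a polynomial-time approximation scheme (PTAS) when only turns count? Can simple polygons be solved exactly in polynomial time (their Problem 6.2)? To our knowledge, neither has been answered in the literature.

There is a good reason to expect simple polygons to be easy. Their rows are disjoint chords of a disk, and so are their columns. If we draw one family inside the disk and the other outside, the links between rows and columns at convex corners form a planar structure. Planar problems usually have approximation schemes.

We show that this expectation is wrong. Our results are as follows.

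1. Minimum-turn milling is NP-hard to approximate within some constant factor larger than 1, even for polygons that are monotone, and hence simple. This settles both questions.

2. The difficulty lies in connectivity. Our instances come with an optimal cycle cover, with $t$ turns. It is NP-hard to tell whether the best tour needs at most $t^\delta$ additional turns or at least $\varepsilon_0t$. Here $\varepsilon_0>0$ is an absolute constant and $\delta>0$ is arbitrary.

3. As a tool, we prove that the gap version of satisfiability stays NP-hard when the clauses fall into a constant number of families, each of which moves through the variables from left to right.

Planarity is broken by turns far from the boundary. If rows that come from the left meet columns that come from above, they leave a pixel uncovered unless they are paired in sorted order. Such a pairing lets one part of the tour jump over another. A tour can shift the pairing cheaply, so we arrange that shifts create many short cycles, each of which is costly to attach.

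Table 1 summarizes the results.

| Problem | Known from [2] | This paper, for monotone polygons |
|---|---|---|
| Optimal tour | NP-complete with holes | NP-complete |
| Approximate tour | factor 3.75 | no PTAS |
| Extra turns over an optimal cycle cover with $t$ turns | at most $t/2$ | $t^\delta$ versus $\varepsilon_0t$ is NP-hard |
| Length plus $C\cdot$ turns | scheme in time $2^{O(h)}N^{O(C)}$ | no scheme polynomial in $N$ and $C$ |

*Table 1. The negative results assume P ≠ NP.*

### Related Work

Minimum-length milling was studied by Arkin, Fekete, and Mitchell [3]. In a grid graph it is a planar traveling salesman problem and has a PTAS [16]. Hamiltonicity of grid graphs without holes is decidable in polynomial time [20]. For turn costs, Fekete and Krupke [14] proved that minimum-turn cycle cover in grid graphs is NP-hard, and they gave constant-factor approximations for several variants. Fellows et al. [15] studied the parameterized complexity of the graph version. The idea of counting forced turns at convex corners and then charging for connectivity comes from the hardness proof in [2].

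Our version of the PCP theorem follows the architecture of Arora et al. [4], with composition through assignment testers [6, 10] and the vanishing test of Ben-Sasson and Sudan [7]. What we add is control over the shape of the queries. PCPs on other prescribed graphs appear in [5, 11]. We reduce the number of increasing maps by combining the expander replacement of Papadimitriou and Yannakakis [19] with the monotone expanders of Bourgain and Yehudayoff [9]. This step is the replacement product of Dvir and Wigderson [13]. Our routing is in the spirit of the three-stack layouts of Dujmović and Wood [12], and we detect shifts with the strings of Haeupler and Shahrasbi [17, 18].

## 2. Preliminaries

### Problem Definitions

A polygon $P$ is a connected union of $N$ unit *pixels*, which we name by their integer centers. It is *monotone* if every vertical line meets it in an interval. A *row* or *column* is a maximal horizontal or vertical run of pixels. Both are called *strips*.

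As in [2], tours run through pixel centers. A *cycle* is a closed sequence of links in $P$ that are alternately horizontal and vertical. Links of length zero are allowed, so a U-turn counts as two turns. A *cycle cover* is a set of cycles that together visit every pixel, and a *tour* is a cycle cover with one cycle. We write $\mathrm{OPT}(P)$ for the minimum number of turns of a tour.

The turns of a cycle cover form a multiset of pixels with the following properties.

- **(T1)** Every strip contains an even number of turns.
- **(T2)** Every pixel lies between two turns of its row or between two turns of its column, endpoints included.
- **(T3)** For a tour, regard each turn as an edge between its row and its column. The resulting graph is connected, apart from isolated strips.

By (T2), a pixel that is an end of both its row and its column must be a turn. We also use the following fact.

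**Lemma 2.1** ([2, Section 4.2]). *A cycle cover with $t$ turns and $c$ cycles can be converted into a tour with at most $t+2(c-1)$ turns.*

### Other Issues

Our polygons have polynomially many pixels, so the results hold whether $P$ is given by its pixels or by its vertices. A matching on an ordered set is *noncrossing* if it has no pairs $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$. Throughout, instances are assumed to be sufficiently large.

## 3. Hardness of Approximation

**Theorem 3.1.** *There is a constant $\varepsilon_0>0$ such that the following is NP-hard for every $\delta>0$. Given a monotone integral orthogonal polygon $P$ and a minimum-turn cycle cover of $P$ with $t$ turns, distinguish between*
$$\mathrm{OPT}(P)\le t+t^\delta\qquad\text{and}\qquad \mathrm{OPT}(P)\ge(1+\varepsilon_0)\,t .$$

**Corollary 3.2.** *Minimum-turn milling in simple orthogonal polygons is NP-complete. Unless P = NP, it has no PTAS, and length plus $C$ times the number of turns has no approximation scheme that runs in time polynomial in $N$ and $C$.*

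*Proof.* Some optimal tour has $O(N)$ turns, so for polygons given by their pixels the problem is in NP. Every link has length at most $N$. Hence, for $C=N/\varepsilon$, the combined cost is within a factor $1+\varepsilon$ of $C$ times the number of turns. The claims now follow from Theorem 3.1. ∎

The proof of the theorem passes through an intermediate problem.

A *diagram* with $M$ *slots* is drawn on two horizontal lines. Slot $i$ consists of an *upper terminal* at $(i,1)$ and a *lower terminal* at $(i,0)$. The $2M$ terminals are joined in pairs by disjoint curves, called *wires*. Each wire runs above the upper line, between the lines, or below the lower line.

An *alignment* is a set of pairs $(i,j)$, each matching upper terminal $i$ to lower terminal $j$, such that $(i-i')(j-j')>0$ for any two distinct pairs. These pairs are not drawn, so they may cross wires. Wires and pairs together form disjoint paths and cycles. The *cost* of the alignment is $u+z$, where $u$ is the number of unmatched upper terminals and $z$ is the number of cycles. The cost of the diagram is the minimum cost of an alignment.

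**Proposition 3.3.** *From a diagram with $M$ slots and cost $c$ one can compute, in polynomial time, a monotone polygon $P$ and a minimum-turn cycle cover of $P$ with $t$ turns, such that $M\le t\le18M$ and*
$$t+\frac{c-1}{3}\le \mathrm{OPT}(P)\le t+14c .$$

**Proposition 3.4.** *There is a constant $\gamma_1>0$ such that, for every $\delta>0$, it is NP-hard to distinguish diagrams of cost at most $M^\delta$ from diagrams of cost at least $\gamma_1M$.*

*Proof of Theorem 3.1.* Apply Proposition 3.4 with $\delta/2$ and then Proposition 3.3. We may take $\varepsilon_0=\gamma_1/60$. ∎

We prove Proposition 3.3 now and Proposition 3.4 in Sections 4 and 5.

*Proof of Proposition 3.3.* We first make every wire reach its terminals from below. A wire that arrives from above is rerouted to cross the line just beside the terminal. This creates at most $2M$ *crossings*.

List the terminals and crossings along the lower line from right to left, and then along the upper line from left to right. The pieces of wire between the lines form a noncrossing perfect matching $\mathcal H$ on the crossings and upper terminals. The other pieces form a noncrossing perfect matching $\mathcal V$ on the crossings and lower terminals. Each matching has $m\le3M$ points. Number the points of each matching $1,\dots,m$ in list order.

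**The polygon.** It has four parts.

- *The room* contains the pixel $(x,y)$, for $1\le x,y\le m$, if point $x$ of $\mathcal V$ does not come later in the list than point $y$ of $\mathcal H$. Thus every upper terminal owns a row, every lower terminal owns a column, and every crossing owns both. The first point of the list owns a column and the last owns a row. So the room contains all of column 1 and row $m$, and it is bounded by a staircase at the lower right.

- *The left wing* extends row $i$ to the left as far as $x_i=2(i-m)$. For each pair $\{i,j\}\in\mathcal H$ with $i<j$, it also contains an *arch*, consisting of the pixels $(x,1-k)$ with $x_i\le x\le x_j$. Here $k$ is the number of pairs of $\mathcal H$ that enclose $\{i,j\}$, itself included.

- *The bridge* consists of the pixels $(x,m+j)$ with $1\le j\le m$ and $j\le x\le m+1$.

- *The right wing* is the mirror image of the left-wing construction, made for $\mathcal V$ and attached to the right ends of the $m$ bridge rows.

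For each $x$, the pixels with that abscissa form an interval, and consecutive intervals share a row. So $P$ is a simple monotone polygon. Since the $x_i$ are two apart, each arch is a full row, and its ends are the bottom pixels of the columns at $x_i$ and $x_j$.

The following pixels are called *bends*:

- the pixels $(x_i,i)$ and the ends of the arches, together with their counterparts in the right wing;
- the pixels $(j,m+j)$;
- for each crossing, the pixel where its row meets its column.

There are $t_0\le5m+2M\le17M$ bends. Each is an end of both its row and its column. The strips owned by terminals contain exactly one bend, and we call them *loose*. Every other strip contains zero or two bends. Following the bends from strip to strip traces the wires of the diagram.

Every loose row meets every loose column in the room. Loose rows are numbered from bottom to top by their slots, and loose columns from right to left (Figure 1). Put $t=t_0+M$.

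```
            3  2  1    loose columns
            |  |  |
   3 -------+  |  |
   2 ----------+  |
   1 -------------+
 loose rows
```
*Figure 1. Loose rows and columns paired in increasing order cover all their common pixels.*

**From alignments to tours.** Take an alignment of cost $u+z$. Place a turn at every bend and at the common pixel of each matched row and column. Pair the unmatched loose rows and columns arbitrarily and place turns there as well. Every strip now has zero or two turns. We obtain at most $z+u$ cycles with $t$ turns in total. For each of the $2u$ unmatched strips, add a cycle with four turns that runs along the whole strip and back.

These cycles cover every strip with two bends, and the part of every loose row that lies in the left wing. The only remaining pixels are common to a loose row $i$ and a loose column $j$. We may assume that both are matched, say row $i$ to column $j'$. If $j\ge j'$, the link in row $i$ reaches column $j$. If $j<j'$, column $j$ is matched to a row below row $i$, so its link passes through row $i$.

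By Lemma 2.1 there is a tour with at most $t+8u+2(z+3u)$ turns, which gives the upper bound. The identity alignment has $u=0$ and gives a cycle cover with exactly $t$ turns.

**From tours to alignments.** Every cycle cover turns at all bends. Remove one copy of each bend from its multiset of turns, and call the rest $X$. By (T1), each of the $2M$ loose strips contains an odd number of elements of $X$. Hence $|X|\ge M$, and the cycle cover above is optimal.

Now consider a tour with $t+e$ turns, so that $|X|=M+e$. The *excess* of a strip is the number of elements of $X$ in it, minus one if the strip is loose. Excesses are even and nonnegative, and they sum to $2e$. Call a strip *busy* if its excess is positive. There are at most $e$ busy strips, and together they contain at most $3e$ elements of $X$.

Each other element of $X$ joins a loose row and a loose column, neither of which contains another element of $X$. These elements form a matching $A$ with at least $M-2e$ pairs.

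The matching $A$ is an alignment. Suppose it contained $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$. Row $i$ has only two turns, its bend on the left and the one in column $j$. So it stops short of column $j'$. Likewise, column $j'$ is traversed only from its top down to row $i'$, which lies above row $i$. The common pixel of row $i$ and column $j'$ then violates (T2).

Finally, the cycles formed by $A$ and the wires correspond to disjoint sets of strips. If such a set has no busy strip, it is an entire component of the graph in (T3). Hence at most one of these sets has no busy strip, and there are at most $e+1$ cycles. The cost of $A$ is at most $3e+1$. ∎

## 4. Reduction Tools

We use three tools to prove Proposition 3.4. Frames detect local shifts of an alignment (Section 4.1). Routing uses frames to let wires pass over one another (Section 4.2). Ordered formulas are hard instances that need only a constant number of such passes per wire (Section 4.3).

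### 4.1 Frames

Fix an alphabet $\{1,\dots,\sigma\}$ and let $\ell=100(\sigma+2)$. A *frame* with symbol $a$ is a run of $\ell+1$ consecutive slots, numbered $1,\dots,\ell+1$. The last one is its *data slot*.

The first $\ell$ slots are wired among themselves, with upper wires above the upper line and lower wires below the lower line. Start with the *default* wires: upper wires $(i,i+1)$ for odd $i<\ell$, and lower wires $(i,i+1)$ for even $i<\ell$. Then make two *twists*, at $j=101$ and at $j'=101+100a$.

- On the upper line, replace $(j,j+1),(j+2,j+3)$ by $(j,j+3),(j+1,j+2)$. Do the same at $j'$.
- On the lower line, replace $(j+1,j+2),(j+3,j+4)$ by $(j+1,j+4),(j+2,j+3)$.
- On the lower line, replace $(j'-1,j'),(j'+1,j'+2)$ by $(j'-1,j'+2),(j',j'+1)$.

If each slot is matched to itself, these wires form a single path from lower terminal 1 to lower terminal $\ell$. In a run of consecutive frames, we join lower terminal $\ell$ of each frame to lower terminal 1 of the next, and the last frame to the first, all below the lower line. Under the identity alignment, the frame wires of the whole run form one cycle.

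A run of consecutive slots is *intact* if its upper terminals are matched to consecutive lower terminals, its *partners*.

**Lemma 4.1.** *Suppose that a frame is intact and that its partners lie in the run of frames. Then either the partners form a frame with the same symbol, or two adjacent upper terminals of the frame lie on a cycle with only two wires.*

*Proof.* Suppose there is no such cycle. The partners meet at most two frames. In each of them, upper terminal $i$ faces lower terminal $i+s$ for some offset $s$. If there are two offsets, they differ by $\ell+1$, so exactly one is odd.

Under an odd offset, default upper wires face default lower wires and would close cycles. An overlap of 30 slots contains at least 14 such coincidences, and the twists on the two lines destroy at most 8. So an overlap with an odd offset has fewer than 30 slots. It follows that, in all cases, our frame faces some frame, with symbol $a'$ say, at an even offset $s$ with $|s|<30$.

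The upper wire $(102,103)$ must not face a lower wire. Since $102+s$ is even, it must face a default wire that was removed by a twist. Thus $s\in\{0,2\}$. The same argument applies to the upper wire $(j'+1,j'+2)$ and gives $a'=a$ and $s\in\{-2,0\}$. Hence $s=0$. ∎

To choose the symbols we use the following result.

**Lemma 4.2** (Haeupler and Shahrasbi [17, 18]). *For every $\varepsilon>0$ there is a $\sigma$ such that, given $K$, one can compute in polynomial time a string $a_1\cdots a_K$ over $\{1,\dots,\sigma\}$ with the following property. Every increasing set of pairs $(i,j)$ with $a_i=a_j$ has at most $\varepsilon K$ pairs with $i\ne j$.*

### 4.2 Routing

We will build diagrams whose first $G$ slots are *free* and whose other slots belong to frames. A pair $\{i,i'\}$ of free slots is *realized* by an alignment if upper terminals $i$ and $i'$ are joined by a path whose interior terminals all belong to frames.

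**Lemma 4.3.** *Fix $\kappa$ and $\varepsilon>0$. Let $\mathcal N$ be a perfect matching on $\{1,\dots,G\}$, given as a disjoint union of $\kappa$ noncrossing matchings. In polynomial time one can construct a diagram with $G$ free slots and $O(G)$ slots in total, in which the free lower terminals are joined by the wires $(2i-1,2i)$, and such that:*

*(a) If each slot of each frame is matched to itself, then all pairs of $\mathcal N$ are realized, and at most one cycle avoids the free slots.*

*(b) Every alignment of cost $c$ realizes all but at most $3c+\varepsilon G$ pairs of $\mathcal N$.*

*Proof.* Let the noncrossing matchings be $\mathcal N_0,\dots,\mathcal N_{\kappa-1}$. We lay out stages $0,\dots,\kappa-1$ from left to right. Stage 0 consists of the free slots, each representing itself. For $r\ge1$, stage $r$ has one frame for each endpoint of a pair in $\mathcal N_r\cup\dots\cup\mathcal N_{\kappa-1}$, in increasing order. The data slot of the frame represents that endpoint.

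In stage $r$, the upper terminals that represent a pair of $\mathcal N_r$ are joined above the upper line. Every other representing upper terminal is joined by a straight segment to the lower terminal that represents the same endpoint in stage $r+1$. The free lower terminals are joined below the lower line.

The segments preserve the left-to-right order, each $\mathcal N_r$ is noncrossing, and no upper frame wire encloses a data slot. So the wires can be drawn disjointly. There are $K\le\kappa G$ frames, and we take their symbols from Lemma 4.2 with parameter $\varepsilon/\kappa$.

Each data slot lies on the route of exactly one pair of $\mathcal N$. A pair is realized if all data slots on its route are matched to themselves. This proves (a).

For (b), let the alignment have cost $c=u+z$. There are $u$ unmatched terminals on each line, and each prevents at most one frame from being intact. At most $u$ frames have a partner among the free slots. Indeed, if any frame does, then every matched free upper terminal has a free partner, which leaves at most $u$ free lower terminals for the frames.

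By Lemma 4.1, all but $z$ of the remaining frames are matched to frames with the same symbol. By Lemma 4.2, all but $\varepsilon G$ of those are matched to themselves. So at most $3u+z+\varepsilon G$ data slots are not matched to themselves. ∎

### 4.3 Ordered Formulas

Regard each clause of a CNF formula on $x_1,\dots,x_n$ as a sequence of literals. The formula is *$d$-ordered* if its clauses are divided into at most $d$ *families* with two properties. The clauses of a family have a common length of at most $d$. They can also be listed so that, in each position, the indices of the variables strictly increase.

**Theorem 4.4.** *There are constants $d$ and $\gamma>0$ such that it is NP-hard to distinguish satisfiable $d$-ordered formulas with $n$ variables from those in which every assignment falsifies at least $\gamma n$ clauses.*

We need four known results. Two functions are *$\delta$-close* if they differ on at most a $\delta$ fraction of their domain.

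- **(F1) Linearity test** [8]. If $f:\mathbb F_2^k\to\mathbb F_2$ satisfies $f(y)+f(y')=f(y+y')$ for a $1-\delta$ fraction of the pairs, then $f$ is $O(\delta)$-close to a linear function.

- **(F2) Low-degree test** [4]. There are constants $\alpha,\delta_0>0$ such that the following holds for $p\ge\alpha D^3$ and $\delta\le\delta_0$. Let $f:\mathbb F_p^k\to\mathbb F_p$, and let $\pi_{\omega,\xi}$, for $\omega,\xi\in\mathbb F_p^k$, be univariate polynomials of degree at most $D$. If $\pi_{\omega,\xi}(t)=f(\xi+t\omega)$ for a $1-\delta$ fraction of the triples $(\omega,\xi,t)$, then $f$ is $O(\delta)$-close to a polynomial of total degree at most $D$.

- **(F3) Nullstellensatz** [1]. Let $J\subseteq\mathbb F_p$ and $Z(t)=\prod_{a\in J}(t-a)$. A polynomial $W$ vanishes on $J^k$ if and only if $W=\sum_iZ(y_i)Q_i$ for polynomials $Q_i$, with every term of degree at most $\deg W$.

- **(F4) Monotone expanders** [9]. There are constants $d_0$ and $\eta>0$ such that, for all large $R$, one can construct in polynomial time $d_0$ strictly increasing partial maps $\psi_i$ on $\{1,\dots,R\}$ with $|\bigcup_i\psi_i(A)|\ge(1+\eta)|A|$ whenever $|A|\le R/2$.

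#### 4.3.1 Triangular Systems

Let $\Gamma=\mathbb Z_{p_1}\times\dots\times\mathbb Z_{p_r}$, with the factors in a fixed order. A map $\varphi:\Gamma\to\Gamma$ is *triangular* if, for each $i$, the difference $\varphi(g)_i-g_i$ depends only on $g_1,\dots,g_{i-1}$. Such maps are bijections.

A *system* on $\Gamma$ concerns an unknown table $f:\Gamma\to\{0,1\}^b$ and consists of $T$ *tests*. Test $\tau$ has $q$ triangular query maps $\varphi_{\tau,1},\dots,\varphi_{\tau,q}$. For each $g\in\Gamma$ it has a circuit $C_{\tau,g}$ of size at most $s$, which is applied to the symbols $f(\varphi_{\tau,j}(g))$. The *error* of the system is the minimum, over all $f$, of the fraction of pairs $(\tau,g)$ that reject.

A *tester* for circuits of size $s$ with $q$ inputs of $b$ bits consists of the following:

- a product $\Lambda$ of cyclic groups;
- a map $\operatorname{enc}$ from $b$-bit strings to tables on $\Lambda$, and a map $\operatorname{dec}$ in the opposite direction;
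- for each such circuit $C$, a list of $T'$ tests on $\Lambda$ with $q'$ triangular query maps each.

A query returns the symbols of $q+1$ tables $F_0,\dots,F_q$ at the queried point. The numbers $T'$ and $q'$ do not depend on $C$. We require two properties, for some $\gamma'>0$.

- *Completeness.* If $C$ accepts $(a_1,\dots,a_q)$ and $F_j=\operatorname{enc}(a_j)$ for $j\ge1$, then for some $F_0$ all tests accept everywhere.
- *Soundness.* If $C$ rejects $(\operatorname{dec}F_1,\dots,\operatorname{dec}F_q)$, then for every $F_0$ a random test rejects at a random point with probability at least $\gamma'$.

**Lemma 4.5.** *A system with error $e$ and a tester for its circuits yield a system on $\mathbb Z_T\times\Gamma\times\Lambda$ with $TT'$ tests and $(q+1)q'$ queries, whose circuits are those used by the tester. Its error is 0 if $e=0$, and it is at least $\gamma'e$.*

*Proof.* Index the old tests by $\mathbb Z_T$. The new table stores, for each $(\tau,g)$, an input table $I_{\tau,g}$ and an auxiliary table $F_{\tau,g}$ on $\Lambda$. A new test is given by $\Delta\in\mathbb Z_T$ and $i\le T'$. At the point $(\tau,g,\lambda)$, it runs the $i$-th test for $C_{\tau,g}$ at $\lambda$, with
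$$F_0=F_{\tau,g},\qquad F_j=I_{\tau+\Delta,\ \varphi_{\tau,j}(g)}\quad(1\le j\le q).$$
Its query maps send $(\tau,g,\lambda)$ to $(\tau,g,\psi(\lambda))$ or to $(\tau+\Delta,\varphi_{\tau,j}(g),\psi(\lambda))$. Here $\psi$ is triangular and is determined by $(\tau,g)$, so these maps are triangular.

If a table $f$ passes all old tests, take $I_{\tau,g}=\operatorname{enc}(f(g))$ and use completeness. Conversely, $\tau'=\tau+\Delta$ is independent of $(\tau,g)$. For each fixed $\tau'$, the table $g\mapsto\operatorname{dec}I_{\tau',g}$ is rejected by at least an $e$ fraction of the pairs $(\tau,g)$. Soundness applies to each of those pairs. ∎

#### 4.3.2 Two Testers

In the next two lemmas, $q'$ and $\gamma'$ depend only on $q$. The tests can be constructed in time polynomial in $s$, $|\Lambda|$, and $T'$.

**Lemma 4.6.** *There is a tester in which $|\Lambda|$ and $T'$ are $s^{O(1)}$, the group $\Lambda$ has $O(\log s/\log\log s)$ factors, and the symbols and circuits have size $(\log s)^{O(1)}$.*

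*Proof.* Write $C$ as a 3-CNF formula on arrays $a_1,\dots,a_q$ of input bits and an array $a_0$ of gate values. Let $h=\lceil\log s\rceil$. Pad each array with zeros and index it by $\{0,\dots,h-1\}^m$, where $m=O(\log s/\log\log s)$. Put $k=3m$ and $D=10hk$. Choose a prime $p=\Theta(D^3)$ that is large enough for (F2), and let $J=\{-h,\dots,h\}\subseteq\mathbb F_p$.

*Identities.* Our polynomials are in the variables $\xi=(w,y)\in\mathbb F_p^{k+1}$, where $y=(u,v,x)$ consists of three blocks of length $m$. In an honest solution, $A_j(x)$ interpolates $a_j$ with individual degrees below $h$.

The *type* of a clause records the arrays $j_1,j_2,j_3$ of its three literals and the values $\beta_1,\beta_2,\beta_3$ that make them true. The number of types depends only on $q$. For each type, define a polynomial $\chi(u,v,x)$ with individual degrees at most $2h$ by its values on $J^k$. The value is 1 if a clause of this type uses the indices $x,x+u,x+v$, and 0 otherwise. Put
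$$W(y)=\chi(u,v,x)\,\bigl(A_{j_1}(x)-\beta_1\bigr)\bigl(A_{j_2}(x+u)-\beta_2\bigr)\bigl(A_{j_3}(x+v)-\beta_3\bigr).$$
A satisfying assignment makes every $W$ vanish on $J^k$. Conversely, if every $W$ vanishes there, we obtain a satisfying assignment by reading the value 1 as true and all other values as false.

Let $Z^*(w,y)$ be the polynomial of degree less than $k$ in $w$ with $Z^*(i,y)=Z(y_i)$ for $i=1,\dots,k$. For each type we ask for polynomials $Q,S,R_1,R_2,R_3$ of degree at most $D$ with
$$\begin{aligned}
S(w,y)&=w\,R_1(w,y),\\
S(w,y)-W(y)&=(w-k)\,R_2(w,y),\\
S(w,y)-S(w-1,y)-Z^*(w,y)\,Q(w,y)&=(w-1)\cdots(w-k)\,R_3(w,y).
\end{aligned}\tag{4.1}$$
These identities give $W(y)=\sum_iZ(y_i)Q(i,y)$, so they force $W$ to vanish on $J^k$. If an honest $W$ vanishes there, take the $Q_i$ from (F3). Let $Q$ interpolate them in $w$, and let $S$ interpolate the partial sums $\sum_{j\le i}Z(y_j)Q_j$ for $i=0,\dots,k$. The polynomials $R_1,R_2,R_3$ then exist by division.

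We also require
$$A_j(\xi+\Delta)=A_j(\xi)\quad\text{for all }\Delta\text{ supported on the coordinates }w,u,v,\tag{4.2}$$
which says that $A_j$ depends only on $x$.

*Tables and tests.* Let $\Lambda=\mathbb F_p^{k+1}\times\mathbb F_p^{k+1}$. Its points are written $(\omega,\xi)$, with $\omega$ first. For $j\ge1$, table $F_j$ represents $A_j$, and $F_0$ represents all the other unknown polynomials. A table represents a polynomial $A$ by storing at $(\omega,\xi)$ a univariate polynomial $\pi_{\omega,\xi}$ of degree at most $D$, intended to be $t\mapsto A(\xi+t\omega)$. This defines $\operatorname{enc}$.

The map $\operatorname{dec}$ takes a polynomial $A$ of degree at most $D$ that satisfies $A(\xi)=\pi_{\omega,\xi}(0)$ as often as possible. It reads the input bits from the values $A(0,0,0,x)$.

A test is given by $t\in\mathbb F_p$, $\omega'\in\mathbb F_p^{k+1}$, and a vector $\Delta$ as in (4.2). At $(\omega,\xi)$ it makes two checks.

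(a) For every represented polynomial, $\pi_{\omega,\xi}(t)=\pi_{\omega+\omega',\,\xi+t\omega}(0)$.

(b) The identities (4.1) and (4.2) hold at $\xi$, where the value of an unknown polynomial at a point $\xi'$ is read as $\pi_{\omega,\xi'}(0)$.

Every query map adds to each coordinate a constant or a multiple of an earlier coordinate, so it is triangular. The values of $\chi$ and $Z^*$ at $\xi$ are built into the circuit. The size bounds follow from $p^k=s^{O(1)}$, and completeness is clear.

*Soundness.* Suppose the rejection probability $\delta$ is below a small constant depending on $q$. Consider one represented polynomial. In (a), $\omega+\omega'$ is independent of $(\omega,\xi,t)$. So for some fixed $\omega^*$, the function $\xi\mapsto\pi_{\omega^*,\xi}(0)$ satisfies the hypothesis of (F2). It is therefore $O(\delta)$-close to a polynomial $A$ of degree at most $D$.

As $\xi+t\omega$ is uniform, $\pi_{\omega,\xi}(t)=A(\xi+t\omega)$ for all but an $O(\delta)$ fraction of the triples. Distinct univariate polynomials of degree at most $D$ agree on at most half of $\mathbb F_p$. Hence $\pi_{\omega,\xi}$ is the restriction of $A$ for all but an $O(\delta)$ fraction of the pairs. In particular, for an input table, $A$ is the polynomial used by $\operatorname{dec}$.

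Each point read in (b) is uniform in $\Lambda$. So the polynomials just found satisfy each identity with probability $1-O(\delta)$. The identities have degree $O(D)$, so by the Schwartz–Zippel lemma they hold everywhere. Thus $C$ accepts the decoded inputs. ∎

**Lemma 4.7.** *There is a tester with $\Lambda=\mathbb Z_2^{O(s^2)}$ and $T'=2^{O(s^2)}$, whose symbols and circuits have constant size.*

*Proof.* This is the Hadamard verifier of [4], with all queries made relative to one base point. Write $C$ as $O(s)$ quadratic equations over $\mathbb F_2$ in a vector $a$ of length $k=O(s)$ that contains the inputs and the gate values. Let $\Lambda=\mathbb F_2^{k\times k}$.

The honest table $F_0$ is $\lambda\mapsto\langle\lambda,aa^{\mathsf T}\rangle$, and $\operatorname{enc}(a_j)$ is $\lambda\mapsto\sum_{i\le b}(a_j)_i\lambda_{ii}$. The map $\operatorname{dec}$ returns the coefficients of $\lambda_{11},\dots,\lambda_{bb}$ in a nearest affine function.

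At the point $\lambda$, *reading* a table $F$ at a matrix $Y$ means computing $F(\lambda+Y)+F(\lambda)$. A test fixes the random choices in the following checks.

1. In each table, the readings at random $Y$, $Y'$, and $Y+Y'$ sum to zero.
2. For random vectors $y,y'$, the reading of $F_0$ at $yy'^{\mathsf T}$ is the product of its readings at $\operatorname{diag}y$ and $\operatorname{diag}y'$.
3. A random sum of the equations holds. This is a linear condition on $aa^{\mathsf T}$, checked by one reading of $F_0$.
4. For each $j\ge1$, a random parity of the bits of $a_j$ has the same reading in $F_j$ as on the diagonal of $F_0$.

All query maps are translations, and completeness is clear.

Suppose the rejection probability $\delta$ is small. By check 1 and (F1), applied at a suitable fixed $\lambda$, each table is $O(\delta)$-close to an affine function. So each reading equals the value of the linear part, except with probability $O(\delta)$.

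Let $\Theta$ be the coefficient matrix for $F_0$, and let $a$ be its diagonal. If $\Theta\ne aa^{\mathsf T}$, check 2 fails with probability at least $1/4-O(\delta)$. Otherwise, if $a$ violates an equation or disagrees with a decoded input, check 3 or 4 fails with probability at least $1/2-O(\delta)$. Hence $C$ accepts the decoded inputs. ∎

#### 4.3.3 From Systems to Formulas

*Proof of Theorem 4.4.* A circuit of size $\nu$ is a system on the trivial group, with error 0 if it is satisfiable and error 1 otherwise. Apply Lemma 4.5 three times, twice with Lemma 4.6 and then with Lemma 4.7. The circuit size drops to $(\log\nu)^{O(1)}$, then to $(\log\log\nu)^{O(1)}$, and then to a constant.

In polynomial time we obtain a system with constant $b$ and $q$, whose error is either 0 or at least a constant $\gamma_0>0$. Its group $\Gamma$ has polynomial size and $r=O(\log\nu/\log\log\nu)$ factors.

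*Unrolling the group.* Consider three boxes of integer points, ordered lexicographically:
$$Y=\prod_i\{0,\dots,2rp_i-1\},\qquad O=\prod_i\{0,\dots,(2r-1)p_i\},\qquad E=\prod_i\{0,\dots,p_i-1\}.$$
Then $O+E\subseteq Y$ and $|O|\ge(1-\frac1{2r})^r|Y|\ge|Y|/2$. Moreover, $|Y|=(2r)^r|\Gamma|$ is polynomial in $\nu$.

We assign symbols to the points of $Y$. For each $o\in O$, reduction modulo the $p_i$ identifies the box $o+E$ with $\Gamma$, and we place a copy of the system on this box. If a table passes all tests, its periodic extension passes all these checks. If the error is at least $\gamma_0$, every assignment fails a $\gamma_0$ fraction of the checks in each copy.

Divide the checks into $R=T|\Gamma|$ classes. Class $(\tau,e)$ contains, for each $o\in O$, test $\tau$ at the point $o+e$ of the copy on $o+E$. The $j$-th point queried by this check has $i$-th coordinate
$$o_i+\bigl((e_i+\theta_i)\bmod p_i\bigr),$$
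where $\theta_i$ is the shift that $\varphi_{\tau,j}$ applies to coordinate $i$. Within the class, $\theta_i$ depends only on $o_1,\dots,o_{i-1}$. Therefore the $j$-th queried point is a strictly increasing function of $o$.

*Reducing the number of classes.* Give each class $\rho$ its own copy of the assignment. The Boolean variables are the triples $(\rho,y,\beta)$ with $\rho\le R$, $y\in Y$, and $\beta\le b$, ordered lexicographically. Their number is $n=R|Y|b$. Apply the checks of class $\rho$ to copy $\rho$. In addition, for each map $\psi_i$ of (F4), require that $(\rho,y,\beta)$ and $(\psi_i(\rho),y,\beta)$ have equal values.

The equalities for one map form two families of two-literal clauses. For each of the $2^{qb}$ bit patterns, form one more family. It has a clause forbidding this pattern for each check that rejects it, and it is listed in the order of $(\rho,o)$. The resulting formula is $d$-ordered for a constant $d$, and it is satisfiable if the system has error 0.

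Suppose instead that the error is at least $\gamma_0$, and that some assignment falsifies $v$ clauses. For each $(y,\beta)$, change all $R$ copies to their majority value. By (F4), a minority set $A$ causes at least $\eta|A|$ violated equalities. So we change at most $v/\eta$ variables, each of which is read by at most $q$ checks. The copies are now identical, and at most $(1+q/\eta)v$ checks fail. Hence
$$(1+q/\eta)\,v\ge\gamma_0R|O|\ge\gamma_0\,n/(2b).\qquad∎$$

## 5. Encoding a Formula

We now turn an ordered formula into a diagram. The value of a variable will be the parity of a shift, and a falsified clause will close a cycle. We interleave many copies of the formula, so that one shift serves all copies at once.

### 5.1 The Construction

Take a formula from Theorem 4.4. Give each variable a left copy $x_i$ and a right copy $x_i'$. Replace each literal by two consecutive literals of the same sign, on $x_i$ and on $x_i'$. Add the two families $(x_i\vee\neg x_i')$ and $(\neg x_i\vee x_i')$.

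This preserves satisfiability. If an assignment falsifies $v$ clauses of the new formula, then $x_i\ne x_i'$ for at most $v$ indices. So the left copies falsify at most $(d^2+1)v$ original clauses. After adjusting $d$ and $\gamma$, we may thus assume that every clause has even length and alternates between left and right variables.

Let $L\ge3$ be a parameter and put $g=6d^2$. The free slots form $2n$ *blocks*, one for each variable, in the order $x_1,\dots,x_n,x_n',\dots,x_1'$. Each block consists of $L$ *groups* of $g$ slots, so $G=2ngL$. The groups are numbered $1,\dots,L$, from left to right in the blocks of left variables and from right to left in the other blocks.

In each group, reserve six consecutive slots for each choice of a family and a position in its clauses. The variable of the block occurs at most once in that position of that family. If it does occur, the occurrence receives an *arm*. The arm consists of the third and fourth of the six slots for a positive literal, and of the fourth and fifth for a negative literal.

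All other slots are *pads*. Each arm has one odd and one even slot and is flanked by pads. The first and last slots of each group are pads.

We define a perfect matching $\mathcal N$ on the free slots. Each of its pairs joins an even slot to an odd slot.

- *Clause pairs.* For each clause and each $k\le L$, take the arms of its literals in the groups numbered $k$. Join the even slot of each arm to the odd slot of the next arm, cyclically. We call this *copy $k$* of the clause.

- *Pad pairs.* For each block, fix a bijection from the even pad positions of a group to its odd pad positions. Join each even pad of group $k$ to the corresponding odd pad of group $k+2$, modulo $L$. The pairs with $k\ge L-1$ are said to *wrap*. There are at most $2ng$ of them.

**Lemma 5.1.** *The matching $\mathcal N$ is a union of $\kappa$ noncrossing matchings, where $\kappa$ depends only on $d$.*

*Proof.* Fix a family and two cyclically consecutive positions. List the corresponding clause pairs by clause and then by $k$. Their ends in left blocks move to the right, and their ends in right blocks move to the left. So these pairs are nested.

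Next, fix an even position within a group. Among the pad pairs starting there, those that do not wrap and have the same value of $k\bmod3$ span disjoint intervals. So do those with $k=L-1$, and those with $k=L$. ∎

We apply Lemma 4.3 to $\mathcal N$ with $\varepsilon=\gamma/(4g)$. The resulting diagram has $M=\Theta(nL)$ slots, with constants that do not depend on $L$.

If a run of free slots is intact, and is matched to free lower terminals with a shift $s$, then the lower wires connect its upper terminals $i$ and $i+1$ exactly when $i+s$ is odd. We call such a connection a *cap*. Thus a positive arm is capped when $s$ is even, and a negative arm is capped when $s$ is odd. If we take the parity of $s$ as the value of the variable, an arm is capped exactly when its literal is false.

### 5.2 Satisfiable Formulas

**Lemma 5.2.** *If the formula is satisfiable, the diagram has cost at most $2n+2ng+1$.*

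*Proof.* Fix a satisfying assignment. Match each slot of each frame to itself, and do the same in the blocks of false variables. In the block of a true variable, match upper terminal $i$ to lower terminal $i+1$, leaving one terminal unmatched on each line. Then $u\le2n$.

By Lemma 4.3(a), every cycle but at most one alternates between pairs of $\mathcal N$ and caps. Traverse such a cycle so that pairs of $\mathcal N$ lead from even to odd slots, and follow the group number. Suppose the cycle uses no wrapping pair.

Clause pairs preserve the group number, and pad pairs increase it by 2. A cap changes it by at most 1, and only if the cap ends at a pad, in which case a pad pair follows. The total change is zero, so the cycle contains no pad.

Since arms are flanked by pads, every cap on the cycle then joins the two slots of one arm. The cycle is therefore a clause copy with all its literals false, which is impossible. Hence $z\le2ng+1$. ∎

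### 5.3 Unsatisfiable Formulas

**Lemma 5.3.** *If every assignment falsifies at least $\gamma n$ clauses, the diagram has cost at least $\gamma nL/(6g+8)$.*

*Proof.* Take an alignment of cost $c=u+z$. Call a group *good* if it is intact and its partners are free. As in the proof of Lemma 4.3, at most $2u$ groups are not intact, and at most $u$ have a partner in a frame.

For each $k\le L$, define an assignment as follows. A variable takes the parity of the shift on its group $k$ if that group is good, and it is false otherwise. This assignment falsifies copy $k$ of at least $\gamma n$ clauses. Over all $k$, at least $\gamma nL$ clause copies are falsified.

A falsified copy forms a cycle if its arms lie in good groups and its pairs are realized. Different copies give different cycles. At most $3ug$ copies have an arm in a group that is not good. By Lemma 4.3(b), at most $3c+\varepsilon G=3c+\gamma nL/2$ copies have a pair that is not realized. Therefore
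$$\gamma nL\le z+3ug+3c+\gamma nL/2\le(3g+4)\,c+\gamma nL/2 .\qquad∎$$

*Proof of Proposition 3.4.* Take $L=n^{\lceil2/\delta\rceil}$. The construction runs in polynomial time. In the satisfiable case, Lemma 5.2 gives cost $O(n)\le M^\delta$. In the other case, Lemma 5.3 and $M=\Theta(nL)$ give cost at least $\gamma_1M$, where $\gamma_1$ does not depend on $\delta$. ∎

This completes the proof of Theorem 3.1.

## 6. Conclusion

Minimum-turn milling has no approximation scheme even in monotone polygons, unless P = NP. The obstacle is the cost of joining an optimal cycle cover into one tour.

Theorem 4.4 may be useful elsewhere. For example, the usual reduction from satisfiability to independent set turns an ordered formula into a graph of bounded degree and bounded queue number, if the literal occurrences are ordered by variable. So maximum independent set has no PTAS on such graphs unless P = NP.

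Several questions remain. Our constant $\varepsilon_0$ is very small, and we have not tried to estimate it.

**Problem 6.1.** What is the best approximation ratio achievable in simple polygons?

Optimal cycle covers are easy to find in our instances, so the reduction says nothing about the following question.

**Problem 6.2.** Can a minimum-turn cycle cover of a simple polygon be computed, or approximated arbitrarily well, in polynomial time?

Finally, the two wings of our polygons have many local minima, and the reduction depends on them.

**Problem 6.3.** What is the complexity of minimum-turn milling in polygons that are monotone in both coordinate directions?
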